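\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}

\subjclass[2020]{Primary 46B03, 47H09; Secondary 46B20, 47H06}
\keywords{Renorming, uniformly rotund norm, smooth norm, nonexpansive map, approximating curve, Halpern iteration}
\title[Smooth norms for which Halpern's iteration diverges]{Uniformly rotund smooth norms for which Browder's curve and Halpern's iteration diverge}
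\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a uniformly rotund $C^\infty$ smooth norm on $\ell_2$, arbitrarily close to the usual one, for which Browder's approximating curve of a nonexpansive map can diverge, and for which no choice of parameters makes Halpern's iteration converge for all nonexpansive maps. After adding one dimension, even weak convergence fails. This gives a negative answer, within the class of smooth spaces, to a problem posed by S.~Reich in 1983.
\end{abstract}

\maketitle

\section{Introduction}

Most convergence theorems for nonexpansive maps rest on some rotundity or smoothness of the norm. We refer to \cite{GK,GR} for the fixed point theory and to \cite{DGZ} for the geometry. Let $C$ be a nonempty bounded closed convex subset of a Banach space, let $T\colon C\to C$ be nonexpansive, and fix a point $u\in C$, called the \emph{anchor}. Two classical ways of approximating a fixed point of $T$ are \emph{Browder's curve} $(z_t)_{0<t<1}$, defined through the contraction principle by
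\begin{equation}\label{eq: curve}
z_t=tu+(1-t)Tz_t,
\end{equation}
and \emph{Halpern's iteration} with parameters $t_i\in[0,1]$,
\begin{equation}\label{eq: halpern}
x_0\in C,\qquad x_{i+1}=t_iu+(1-t_i)Tx_i\qquad(i\geq0).
\end{equation}
In Hilbert spaces, $z_t$ converges in norm to a fixed point as $t\to0^+$ \cite{Bro,Hal}, and so does $(x_i)$ for suitable parameters, such as $t_i=1/(i+2)$ \cite{Hal,Wit}. Reich \cite{Rei80} proved the convergence of the curve in uniformly smooth spaces. His theorem also holds in reflexive spaces with a \emph{uniformly G\^ateaux smooth} norm whose bounded closed convex sets have the fixed point property; see \cite{Rei80,TU}. Under the same assumptions, the convergence of \eqref{eq: halpern} was obtained by Shioji and Takahashi \cite{ST} and, for averaged maps and more general parameters, by Suzuki \cite{Suz}. A parallel theory assumes a weakly continuous duality map (see \cite{Bro,Xu}), and quantitative versions can be found in \cite{KS}.

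Much of the work on \eqref{eq: halpern} is directed at the following problem of Reich \cite{Rei83}; see also the introduction of \cite{ST}.

\begin{problem}\label{p: Reich}
Let $X$ be a Banach space. Is there a sequence $(t_i)$ such that, whenever a weakly compact convex set $C\subset X$ has the fixed point property for nonexpansive maps, the iteration \eqref{eq: halpern} converges to a fixed point of $T$ for every $u\in C$ and every nonexpansive $T\colon C\to C$?
\end{problem}

Corners of the unit ball are an expected source of divergence. If a hyperplane is the range of two norm-one projections, a nonexpansive map can follow them alternately at smaller and smaller scales. We claim no novelty for this device, which is in the spirit of the oscillating examples of Kohlberg and Neyman \cite{KN}. In a smooth space, however, norm-one projections are determined by their range, and the curve \eqref{eq: curve} converges as soon as it is relatively compact. The substantial case of Problem~\ref{p: Reich} is therefore the smooth one, and it leads to a second question. To the best of our knowledge, both have remained open for smooth spaces.

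\begin{problem}\label{p: smooth}
In Reich's theorem on the curve \eqref{eq: curve}, can uniform G\^ateaux smoothness be replaced by G\^ateaux or Fr\'echet smoothness, at least when the norm is uniformly rotund?
\end{problem}

We answer both questions in the negative. Our main result is the following (see Proposition~\ref{prop: norm}, Theorem~\ref{th: main} and Corollary~\ref{cor: Reich}).

\begin{mainth}\label{th: A}
For every $\epsilon>0$ there is a space $X=(\ell_2,\|\cdot\|)$, with $\|\cdot\|_2\leq\|\cdot\|\leq(1+\epsilon)\|\cdot\|_2$, which is uniformly rotund and $C^\infty$ smooth, has the Opial property, and satisfies the following.
\begin{enumerate}
\item There is a nonexpansive $T\colon B_X\to B_X$ with a unique fixed point such that, for every anchor outside a closed hyperplane, the curve \eqref{eq: curve} has no norm cluster point as $t\to0^+$.
\item For every sequence $(t_i)\subset[0,1]$ there are a nonexpansive $T\colon B_X\to B_X$ and $u=x_0\in B_X$ such that \eqref{eq: halpern} does not converge to a fixed point of $T$.
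\end{enumerate}
\end{mainth}

The norm comes from an idea of De Bernardi and Somaglia \cite{DS}, who used it to construct rotund G\^ateaux smooth norms which are not locally uniformly rotund. They enlarge a ball by a compact ellipsoid with dense linear span, one long axis, and remaining semiaxes $1/j^2$. The density of the span keeps the new body regular, while functionals supported on the first coordinate and on far coordinates can hardly distinguish the ellipsoid from its long axis. We use essentially the same ellipsoid, but we place it in the dual space and add it to the ball, whereas \cite{DS} takes a convex hull. The resulting norm is smooth at every nonzero point, yet along far coordinates it looks like a norm with a ridge. The main new step is to show that this hidden ridge already supports enough contractions to make the two methods diverge.

The paper is organized as follows. Section~\ref{sec: notation} fixes the notation and disposes of the parameters excluded by Halpern's necessary conditions. In Section~\ref{sec: main} we construct the norm and the map, and we prove Theorem~\ref{th: A}. In Section~\ref{sec: consequences} we show that in $X\oplus_2\R$ both methods can fail to converge even weakly, and we transfer the examples to other spaces, including $L_p[0,1]$.

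\section{Notation and preliminaries}\label{sec: notation}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\Id$ for the identity map. A map $T$ is \emph{nonexpansive} if $\|Tx-Ty\|\leq\|x-y\|$ for all $x,y$ in its domain. A set $C$ has the \emph{fixed point property} if every nonexpansive $T\colon C\to C$ has a fixed point.

\begin{definition}
We say that a Banach space $X$, or its norm,
\begin{itemize}
\item is \emph{uniformly rotund} if $x_n-y_n\to0$ whenever $x_n,y_n\in S_X$ and $\|x_n+y_n\|\to2$;
\item is \emph{Fr\'echet smooth} (respectively, \emph{$C^\infty$ smooth}) if the norm is Fr\'echet differentiable (respectively, of class $C^\infty$) on $X\setminus\{0\}$;
\item is \emph{uniformly G\^ateaux smooth} if, for each $h\in X$, we have $\|x+sh\|+\|x-sh\|-2=o(s)$ as $s\to0$, uniformly for $x\in S_X$;
\item has the \emph{Opial property} if $\limsup\|y_n\|<\limsup\|y_n+x\|$ whenever $(y_n)$ is weakly null and $x\neq0$.
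\end{itemize}
A sequence $(t_i)_{i\geq0}\subset[0,1]$ is called \emph{admissible} if $t_i\to0$ and $\sum_it_i=\infty$.
\end{definition}

The next theorem collects the known facts against which our examples should be read. Part (i) is the Browder--G\"ohde--Kirk theorem (see \cite{GK}); for (ii), which is not used in the proofs, see \cite{Rei80,TU,ST}.

\begin{theorem}\label{th: known}
Let $C$ be a nonempty bounded closed convex subset of a uniformly rotund Banach space.
\begin{enumerate}
\item $C$ is weakly compact and has the fixed point property.
\item If the norm is also uniformly G\^ateaux smooth and $T\colon C\to C$ is nonexpansive, then \eqref{eq: curve} converges in norm to a fixed point of $T$ as $t\to0^+$. The same holds for \eqref{eq: halpern} if $(t_i)$ is admissible and $\sum_i|t_{i+1}-t_i|<\infty$.
\end{enumerate}
\end{theorem}

We shall repeatedly use an elementary observation.

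\begin{lemma}\label{l: recursion}
Let $0<w\leq1$, and let $b_i,\eta_i\geq0$ satisfy $b_{i+1}\leq(1-w)b_i+\eta_i$ and $\eta_i\to0$. Then $b_i\to0$.
\end{lemma}

\begin{proof}
By induction, $b_i\leq\max\{b_0,\sup_l\eta_l/w\}$. Hence $\limsup b_i$ is finite, and it is at most $(1-w)\limsup b_i$.
\end{proof}

The necessity of admissibility was observed by Halpern \cite{Hal}. We include a proof of the version that we need.

\begin{proposition}\label{prop: Halpern}
Suppose that $X$ admits a norm-one projection $P$ onto a subspace isometric to the Euclidean plane, and that $(t_i)\subset[0,1]$ is not admissible. Then there are a nonexpansive $T\colon B_X\to B_X$, whose only fixed point is $0$, and $u=x_0\in B_X$ such that \eqref{eq: halpern} does not converge weakly to $0$.
\end{proposition}

\begin{proof}
Fix a unit vector $u$ in the range of $P$. If $t_i\not\to0$, take $T=0$, so that $x_{i+1}=t_iu$.

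Suppose that $\sum_it_i<\infty$. Identify the range of $P$ with $\mathbb C$ and put $Tx=\zeta Px$, where $|\zeta|=1$ and $\zeta\neq1$. Then $x_i=p_i(\zeta)u$, where $p_0=1$ and $p_{i+1}(\zeta)=t_i+(1-t_i)\zeta p_i(\zeta)$. Let $i_0\geq0$ be the least index such that $t_i<1$ for all $i\geq i_0$. Then $p_{i_0}=1$, and for $i\geq i_0$ the leading coefficient of $p_i$ is $\prod_{i_0\leq l<i}(1-t_l)$, which is bounded away from $0$. Thus the means of $|p_i|$ over the unit circle are bounded away from $0$. Since $|p_i|\leq1$ there, dominated convergence gives $\zeta\neq1$ with $p_i(\zeta)\not\to0$.
\end{proof}

\section{Main results}\label{sec: main}

Fix $0<\epsilon\leq1$ and put $c=\epsilon/4$. Let $(e_j)_{j\geq0}$ be the canonical basis of $\ell_2$ and $(g_j)_{j\geq0}$ the coordinate functionals. Put $\delta_0=1$ and $\delta_j=1/j^2$ for $j\geq1$. We consider the compact ellipsoid $E$ and its support function $q$:
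\[
E=\Bigl\{\sum_{j\geq0}\delta_j\xi_je_j\colon \sum_{j\geq0}\xi_j^2\leq1\Bigr\},\qquad q(x)=\Bigl(\sum_{j\geq0}\delta_j^2g_j(x)^2\Bigr)^{1/2}.
\]
From now on, $X$ denotes $\ell_2$ endowed with the norm whose dual unit ball is $B_{\ell_2}+\epsilon E$, that is,
\begin{equation}\label{eq: norm}
\|x\|=\|x\|_2+\epsilon q(x).
\end{equation}
Clearly $\|x\|_2\leq\|x\|\leq(1+\epsilon)\|x\|_2$. The norm is \emph{monotone}, in the sense that $\|x\|\leq\|y\|$ whenever $|g_j(x)|\leq|g_j(y)|$ for all $j$.

\begin{proposition}\label{prop: norm}
The space $X$ is uniformly rotund and $C^\infty$ smooth, and it has the Opial property.
\end{proposition}

\begin{proof}
Since $E$ has dense linear span, $q$ vanishes only at $0$. So both terms in \eqref{eq: norm} are square roots of continuous quadratic forms that are positive off $0$, and the norm is $C^\infty$ smooth.

Let $x,y\in S_X$, $x'=x/\|x\|_2$ and $y'=y/\|y\|_2$. We have $\|x\|_2,\|y\|_2\geq1/2$ and
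\[
(\|x\|_2+\|y\|_2)^2-\|x+y\|_2^2=\|x\|_2\|y\|_2\|x'-y'\|_2^2.
\]
Therefore
\[
2-\|x+y\|\geq\|x\|_2+\|y\|_2-\|x+y\|_2\geq\tfrac18\|x'-y'\|_2^2.
\]
As $x=x'/\|x'\|$, $y=y'/\|y'\|$ and $\|x'\|\geq1$, we also have $\|x-y\|\leq2\|x'-y'\|\leq4\|x'-y'\|_2$. Hence $X$ is uniformly rotund.

Finally, let $(y_n)$ be weakly null and $\rho=\limsup\|y_n\|_2$. Since $E$ is compact, $q(y_n)\to0$. Thus $\limsup\|y_n\|=\rho$, while $\limsup\|y_n+x\|=(\rho^2+\|x\|_2^2)^{1/2}+\epsilon q(x)$.
\end{proof}

For $m\geq1$, let $Q_mx=\sum_{j\geq m}g_j(x)e_j$. The hidden ridge is expressed by the estimate
\begin{equation}\label{eq: tail}
q(Q_mx)\leq\delta_m\|Q_mx\|_2.
\end{equation}
It shows that, on the span of $e_0$ and of far basis vectors, $\|x\|$ is close to $\|x\|_2+\epsilon|g_0(x)|$. For the latter norm, all the projections $x\mapsto x-g_0(x)(e_0-ce_k)$, $k\geq1$, have norm one. The next lemma says that they remain contractive for the smooth norm, provided that we delete the initial coordinates and damp the $k$-th one very slightly.

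\begin{lemma}\label{l: key}
For $1\leq m\leq k$, the linear operator
\[
L_{m,k}x=Q_mx+\bigl(c\,g_0(x)-\delta_mg_k(x)\bigr)e_k
\]
has norm at most one on $X$.
\end{lemma}

\begin{proof}
Put $\alpha=g_0(x)$, $v=Q_mx$, $y=L_{m,k}x$, and
\[
G=\sqrt{\alpha^2+q(v)^2}-q(v)\geq0.
\]
By monotonicity, $\|x\|\geq\|\alpha e_0+v\|\geq\|v\|+\epsilon G$. So it suffices to prove that $\|y\|\leq\|v\|+\epsilon G$. The vectors $v$ and $y$ differ only in their $k$-th coordinates, which are $s=g_k(x)$ and $s'=(1-\delta_m)s+c\alpha$, respectively. If $|s'|\leq|s|$, then $\|y\|\leq\|v\|$ and we are done.

Suppose that $|s'|>|s|$. Then $\delta_m|s|<c|\alpha|$, so $\alpha\neq0$, and $|s'|-|s|\leq c|\alpha|$. Consequently,
\begin{equation}\label{eq: Delta}
\Delta:=(s')^2-s^2\leq c|\alpha|\bigl(2|s|+c|\alpha|\bigr)\leq\frac{3c^2\alpha^2}{\delta_m}.
\end{equation}
We estimate the two terms of \eqref{eq: norm} separately. The number $d=\|y\|_2-\|v\|_2>0$ satisfies $d\leq|s'|-|s|\leq c|\alpha|$ and $2d\|v\|_2\leq\Delta$. By \eqref{eq: tail}, \eqref{eq: Delta} and $c\leq1/4$,
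\[
d\bigl(|\alpha|+2q(v)\bigr)\leq c\alpha^2+\delta_m\Delta\leq(c+3c^2)\alpha^2\leq2c\alpha^2.
\]
On the other hand,
\[
G=\frac{\alpha^2}{\sqrt{\alpha^2+q(v)^2}+q(v)}\geq\frac{\alpha^2}{|\alpha|+2q(v)}.
\]
Hence $d\leq2cG=\epsilon G/2$. Next, since $\delta_k^2\leq\delta_m$, \eqref{eq: Delta} gives
\[
q(y)^2=q(v)^2+\delta_k^2\Delta\leq q(v)^2+\alpha^2/4.
\]
The function $\theta\mapsto\sqrt{\theta^2\alpha^2+q(v)^2}$ is convex, so its value at $1/2$ is at most $q(v)+G/2$. Thus $q(y)\leq q(v)+G/2$. Adding the two estimates, we get $\|y\|\leq\|v\|+\epsilon G$.
\end{proof}

We now fix an admissible sequence $(t_i)$ and choose the parameters of our map by induction. Put $w_1=1/4$. Given $w_n$, we proceed as follows.
\begin{enumerate}[(a)]
\item Let $b_{n,0}=1$ and $b_{n,i+1}=(1-w_n)b_{n,i}+t_i$. By Lemma~\ref{l: recursion}, there is an integer $N_n$ such that $b_{n,i}\leq2^{-n}$ for all $i\geq N_n$.
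\item Since $\sum_it_i=\infty$, there is an integer $I_n>\max\{N_n,2^n/w_n\}$ such that $\prod_{N_n\leq i<I_n}(1-t_i)\leq2^{-n}$. Put $\nu_n=2^{-n}/I_n$.
\item Let $d_{n,0}=0$ and $d_{n,i+1}=(1-\nu_n)d_{n,i}+b_{n,i}$. By Lemma~\ref{l: recursion}, there is an integer $J_n\geq1/\nu_n$ such that $d_{n,J_n}\leq2^{-n}$. Put $w_{n+1}=2^{-n-1}/J_n$.
\end{enumerate}
The numbers $\nu_n$ and $d_{n,i}$ will be needed only in Section~\ref{sec: consequences}. Notice that $2^n<I_n<J_n<I_{n+1}$ and $w_{n+1}\leq w_n/2$. Therefore
\begin{equation}\label{eq: weights}
\sum_{m\geq1}w_m\leq\frac12,\qquad\sum_{m\geq1}\nu_m\leq\frac12,\qquad\sum_{m>n}w_m\leq\frac{2^{-n}}{J_n}.
\end{equation}
Finally, we put $k_n=J_{n+2}$ for $n\geq0$. The norm does not depend on these choices.

For $n\geq1$, let $\phi_n(\alpha)=\operatorname{sgn}(\alpha)\max\{|\alpha|-2^{-n},0\}$. This is an odd, nondecreasing, $1$-Lipschitz function on $\R$. For $x\in X$ and $\alpha=g_0(x)$, define
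\[
T_nx=\bigl(\alpha-\phi_n(\alpha)\bigr)e_0+Q_{k_{n-1}}x+\bigl(c\,\phi_n(\alpha)-\delta_{k_{n-1}}g_{k_n}(x)\bigr)e_{k_n},
\]
and set
\[
T=\Bigl(1-\sum_{n\geq1}w_n\Bigr)\Id+\sum_{n\geq1}w_nT_n.
\]
Collecting terms, we obtain
\begin{equation}\label{eq: T}
x-Tx=\Lambda x+\sum_{n\geq1}w_n\phi_n(g_0(x))\,(e_0-ce_{k_n}),
\end{equation}
where $\Lambda$ is diagonal, $\Lambda e_0=0$, and $\Lambda e_j=\lambda_je_j$ for $j\geq1$. Here $\lambda_j$ is the sum of the $w_m$ with $k_{m-1}>j$, increased by $w_n\delta_{k_{n-1}}$ if $j=k_n$ for some $n\geq1$. In particular $0<\lambda_j\leq1/2$ and, by \eqref{eq: weights},
\begin{equation}\label{eq: lambda}
\lambda_{k_n}=\frac{w_n}{J_{n+1}^2}+\sum_{m>n+1}w_m\leq\frac{2^{-n}}{J_{n+1}}\qquad(n\geq1).
\end{equation}

\begin{proposition}\label{prop: T}
The maps $T_n$ and $T$ are odd and nonexpansive on $X$; in particular, they map $B_X$ into itself. Moreover, $T^ix\to0$ in norm for every $x\in X$, so $0$ is the only fixed point of $T$.
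\end{proposition}

\begin{proof}
Oddness is clear. Let $x,y\in X$ and $h=x-y$. There is $\theta\in[0,1]$ such that $\phi_n(g_0(x))-\phi_n(g_0(y))=\theta g_0(h)$. Then
\[
T_nx-T_ny=\theta L_{k_{n-1},k_n}h+(1-\theta)Mh,
\]
where $Mh=g_0(h)e_0+Q_{k_{n-1}}h-\delta_{k_{n-1}}g_{k_n}(h)e_{k_n}$. The operator $M$ is diagonal with entries in $[0,1]$, so $\|M\|\leq1$ by monotonicity. By Lemma~\ref{l: key}, $T_n$ is nonexpansive, and hence so is $T$.

Now put $\alpha_i=g_0(T^ix)$ and $v_i=Q_1T^ix$. We may assume that $\alpha_0\geq0$. By \eqref{eq: T}, $\alpha_{i+1}=\alpha_i-\sum_nw_n\phi_n(\alpha_i)$. So $(\alpha_i)$ decreases to a zero of the continuous function $\sum_nw_n\phi_n$, that is, to $0$. Also, $v_{i+1}=(\Id-\Lambda)v_i+y_i$ with $\|y_i\|_2\leq c(\alpha_i-\alpha_{i+1})$. Hence
\[
\|v_i\|_2\leq\|(\Id-\Lambda)^{i-l}v_l\|_2+c\alpha_l\qquad(i\geq l).
\]
The powers of $\Id-\Lambda$ tend to $0$ pointwise on $\ker g_0$. Letting first $i\to\infty$ and then $l\to\infty$, we get $v_i\to0$.
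\end{proof}

The map $T$ transfers the coordinate $g_0$ to the coordinates $g_{k_m}$, and the anchor keeps replenishing it. We next record where the transferred amount is located at a given time. Let $u\in B_X$ be such that $a:=g_0(u)>0$; then $a\leq1$. With $r=(1-t)/t$, equation \eqref{eq: curve} becomes $z_t+r(z_t-Tz_t)=u$. By \eqref{eq: T}, the number $\alpha=g_0(z_t)$ satisfies
\begin{equation}\label{eq: scalar curve}
\alpha+\sum_{m\geq1}\mu_m=a,\qquad\text{where }\mu_m:=rw_m\phi_m(\alpha).
\end{equation}
For the iteration \eqref{eq: halpern} with $x_0=u$, the numbers $\alpha_i=g_0(x_i)$ satisfy
\begin{equation}\label{eq: scalar iteration}
\alpha_0=a,\qquad\alpha_{i+1}=t_ia+(1-t_i)\Bigl(\alpha_i-\sum_{m\geq1}w_m\phi_m(\alpha_i)\Bigr),
\end{equation}
and we define
\begin{equation}\label{eq: mu}
\mu_{m,0}=0,\qquad\mu_{m,i+1}=(1-t_i)\bigl(\mu_{m,i}+w_m\phi_m(\alpha_i)\bigr).
\end{equation}
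To treat both methods at once, we let the \emph{time} $\tau$ be $r$ for the curve and $i$ for the iteration. In the second case, $\alpha$ and $\mu_m$ stand for $\alpha_i$ and $\mu_{m,i}$.

\begin{lemma}\label{l: mass}
In both cases, $\alpha$ and the $\mu_m$ are nonnegative and $\alpha+\sum_m\mu_m=a$. Moreover, for every $n\geq1$:
\begin{enumerate}
\item if $\tau\geq I_n$, then $\alpha+\sum_{m<n}\mu_m\leq3\cdot2^{-n}$;
\item if $\tau\leq J_n$, then $\sum_{m>n}\mu_m\leq2^{-n}$.
\end{enumerate}
For the iteration we also have $\phi_n(\alpha_i)\leq b_{n,i}$ for all $n$ and $i$.
\end{lemma}

\begin{proof}
For the curve, the first assertion follows from \eqref{eq: scalar curve}, because each $\mu_m$ is zero or has the sign of $\alpha$. For the iteration, it follows by induction from \eqref{eq: scalar iteration} and \eqref{eq: mu}, since $0\leq\sum_mw_m\phi_m(\alpha)\leq\alpha/2$ for $\alpha\geq0$. In both cases $\mu_m\leq\tau w_m$, so (ii) follows from \eqref{eq: weights}. It remains to prove (i).

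\noindent{\bf Case 1: the curve.} Since $\mu_n\leq1$ and $r\geq I_n>2^n/w_n$, we have $\phi_n(\alpha)\leq2^{-n}$. Thus $\alpha\leq2^{1-n}$, and $\mu_m=0$ for $m<n$.

\noindent{\bf Case 2: the iteration.} By \eqref{eq: scalar iteration}, $\alpha_{i+1}\leq t_i+\alpha_i-w_n\phi_n(\alpha_i)$. Since $\alpha_i-2^{-n}\leq\phi_n(\alpha_i)$, it follows that
\[
\phi_n(\alpha_{i+1})\leq t_i+(1-w_n)\phi_n(\alpha_i).
\]
By induction, $\phi_n(\alpha_i)\leq b_{n,i}$. For $i\geq N_n$, (a) then gives $\alpha_i\leq2^{1-n}$, so that $\phi_m(\alpha_i)=0$ for all $m<n$. By \eqref{eq: mu} and (b), for $i\geq I_n$ we obtain
\[
\sum_{m<n}\mu_{m,i}\leq a\prod_{N_n\leq l<i}(1-t_l)\leq2^{-n}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th: main}
Let $(t_i)$ be admissible, and let $X$ and $T$ be as above. Let $u,x_0\in B_X$, with $g_0(u)\neq0$. Then the curve \eqref{eq: curve} and the iteration \eqref{eq: halpern} converge weakly to $0$, while
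\[
\liminf_{t\to0^+}\|z_t\|\geq\frac\epsilon6|g_0(u)|,\qquad\liminf_{i\to\infty}\|x_i\|\geq\frac\epsilon6|g_0(u)|.
\]
In particular, neither of them has a norm cluster point.
\end{theorem}

\begin{proof}
Since $T$ is odd, we may assume that $a=g_0(u)>0$. Two iterations with the same anchor and starting points in $B_X$ are at distance at most $2\prod_{l<i}(1-t_l)$ at step $i$, and this tends to $0$. So we may also assume that $x_0=u$. Let $y$ denote the point at time $\tau$, that is, $z_t$ or $x_i$.

By \eqref{eq: T}, for $j=k_m$ with $m\geq1$ we have
\begin{align}
(1+r\lambda_j)g_j(z_t)&=g_j(u)+c\mu_m,\label{eq: coord curve}\\
g_j(x_{i+1})&=t_ig_j(u)+(1-t_i)\bigl((1-\lambda_j)g_j(x_i)+cw_m\phi_m(\alpha_i)\bigr).\label{eq: coord iteration}
\end{align}
For the other indices $j\geq1$, the same identities hold without the terms containing $c$.

By Lemma~\ref{l: mass}(i), $g_0(y)=\alpha\to0$ as $\tau\to\infty$. Fix $j\geq1$. Since $\lambda_j>0$, \eqref{eq: coord curve} gives $g_j(z_t)\to0$ as $t\to0^+$. From \eqref{eq: coord iteration} we get
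\[
|g_j(x_{i+1})|\leq(1-\lambda_j)|g_j(x_i)|+t_i+\alpha_i,
\]
so $g_j(x_i)\to0$ by Lemma~\ref{l: recursion}. As $y\in B_X$, we conclude that $y\to0$ weakly.

We claim that, for $j=k_m$,
\begin{equation}\label{eq: lower}
g_j(y)\geq c(1-\tau\lambda_j)\mu_m-|g_j(u)|.
\end{equation}
For the curve, this is immediate from \eqref{eq: coord curve}. For the iteration, \eqref{eq: mu} and \eqref{eq: coord iteration} give by induction
\[
g_j(x_i)\geq c(1-\lambda_j)^i\mu_{m,i}-|g_j(u)|,
\]
and $(1-\lambda_j)^i\geq1-i\lambda_j$. This proves the claim.

Now let $I_n\leq\tau\leq I_{n+1}$. By Lemma~\ref{l: mass}, using (i) for $n$ and (ii) for $n+1$, we have $\mu_n+\mu_{n+1}\geq a-2^{2-n}$. By \eqref{eq: lambda}, both $\tau\lambda_{k_n}$ and $\tau\lambda_{k_{n+1}}$ are at most $2^{-n}$. Hence \eqref{eq: lower} yields
\begin{align*}
\sqrt2\,\|y\|&\geq g_{k_n}(y)+g_{k_{n+1}}(y)\\
&\geq c(1-2^{-n})(a-2^{2-n})-|g_{k_n}(u)|-|g_{k_{n+1}}(u)|.
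\end{align*}
The right-hand side tends to $ca$ as $n\to\infty$, and the intervals $[I_n,I_{n+1}]$ cover $[I_1,\infty)$. Since $c/\sqrt2\geq\epsilon/6$, the proof is complete.
\end{proof}

Theorem~\ref{th: main}, applied with any admissible sequence, answers Problem~\ref{p: smooth}. By Proposition~\ref{prop: T}, the plain iterates of $T$ converge in norm, so here the divergence is caused by the anchor. We close the section with the answer to Problem~\ref{p: Reich}, which completes the proof of Theorem~\ref{th: A}.

\begin{corollary}\label{cor: Reich}
The ball $B_X$ is weakly compact and has the fixed point property. For every sequence $(t_i)\subset[0,1]$ there are a nonexpansive self-map of $B_X$ and $u=x_0\in B_X$ for which \eqref{eq: halpern} does not converge to a fixed point.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop: norm} and Theorem~\ref{th: known}(i). If $(t_i)$ is admissible, apply Theorem~\ref{th: main} with $u=e_0/2$. Otherwise, apply Proposition~\ref{prop: Halpern} to the coordinate projection onto $\operatorname{span}\{e_0,e_1\}$. This plane is Euclidean because $\delta_0=\delta_1=1$.
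\end{proof}

\section{Consequences for weak convergence and for other spaces}\label{sec: consequences}

In a uniformly rotund Fr\'echet smooth space, the iterates of $\frac12(\Id+S)$ converge weakly whenever $S$ is a nonexpansive self-map of a bounded closed convex set \cite{Rei79}. One might hope that the two anchored methods converge at least weakly in such spaces, as they do in Theorem~\ref{th: main}. We show that they need not.

Let $Z=X\oplus_2\R$ and $C=B_X\times[-1,1]$. The space $Z$ is uniformly rotund and Fr\'echet smooth, since both properties pass to finite $\ell_2$-sums. The idea is to let the coordinates $g_{k_n}$ push the new variable alternately up and down.

\begin{lemma}\label{l: U}
For every $n\geq1$, the formula
\[
U_n(x,\beta)=\Bigl(x-g_{k_n}(x)e_{k_n},\ \beta+\frac{g_{k_n}(x)^2}{16}\bigl((-1)^n-\beta\bigr)\Bigr)
\]
defines a nonexpansive self-map of $C$.
\end{lemma}

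\begin{proof}
The first component lies in $B_X$ by monotonicity, and the second is a convex combination of $\beta$ and $(-1)^n$. Let $(x,\beta),(x',\beta')\in C$, $s=g_{k_n}(x)$ and $s'=g_{k_n}(x')$. We may assume that $|s'|\leq|s|$. Put $\theta=s^2/16$. The second components of the images differ by
\[
(1-\theta)(\beta-\beta')+\frac{s^2-(s')^2}{16}\bigl((-1)^n-\beta'\bigr),
\]
whose modulus is at most $(1-\theta)|\beta-\beta'|+\sqrt\theta\,|s-s'|$. Since $(1-\theta)^2+\theta\leq1$, the square of this quantity is at most $(\beta-\beta')^2+(s-s')^2$.

On the other hand, expanding the square of \eqref{eq: norm} shows that
\[
\|h-g_j(h)e_j\|^2\leq\|h\|^2-g_j(h)^2\qquad(h\in X,\ j\geq0).
\]
It remains to take $h=x-x'$ and $j=k_n$, and to add the two estimates.
\end{proof}

\begin{theorem}\label{th: weak}
For every admissible sequence $(t_i)$ there are a nonexpansive map $V\colon C\to C$ and an anchor, also taken as starting point, for which neither Browder's curve nor Halpern's iteration converges weakly.
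\end{theorem}

\begin{proof}
We keep the parameters of Section~\ref{sec: main}, put $\widetilde T_n(x,\beta)=(T_nx,\beta)$, and define
\[
V=\Bigl(1-\sum_nw_n-\sum_n\nu_n\Bigr)\Id+\sum_nw_n\widetilde T_n+\sum_n\nu_nU_n.
\]
By \eqref{eq: weights}, Proposition~\ref{prop: T} and Lemma~\ref{l: U}, $V$ is a nonexpansive self-map of $C$. We take $(e_0/2,0)$ as anchor, so that $a=1/2$.

The first component of $V$ does not depend on $\beta$. It is given by \eqref{eq: T}, with each $\lambda_{k_m}$ replaced by $\lambda_m'=\lambda_{k_m}+\nu_m$. By \eqref{eq: lambda} and (c), we have $\nu_m\leq\lambda_m'\leq2\nu_m\leq1$. Equations \eqref{eq: scalar curve} and \eqref{eq: scalar iteration} are unchanged, so Lemma~\ref{l: mass} gives
\begin{equation}\label{eq: window}
\mu_n\geq a-2^{2-n},\qquad\sum_{m\neq n}\mu_m\leq2^{2-n}\qquad(I_n\leq\tau\leq J_n).
\end{equation}
We shall find times $\tau_n\in[I_n,J_n]$ at which the second component $\beta$ satisfies $\liminf_n(-1)^n\beta>0$. This excludes weak convergence.

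\noindent{\bf Case 1: the curve.} Let $s_m$ be the $k_m$-th coordinate of the first component, and put $D_m=r\nu_ms_m^2$. The equation of the curve gives
\[
s_m=\frac{c\mu_m}{1+r\lambda'_m}\in[0,1],\qquad\beta=\frac1{16}\sum_mD_m\bigl((-1)^m-\beta\bigr).
\]
Hence $D_m\leq c\mu_m$ and $|\beta|\leq\frac18\sum_mD_m\leq\frac12$. It follows that
\begin{equation}\label{eq: beta}
(-1)^n\beta\geq\frac1{32}D_n-\frac c8\sum_{m\neq n}\mu_m.
\end{equation}
Take $r=\tau_n:=1/\nu_n\in[I_n,J_n]$. Then $D_n=s_n^2\geq c^2\mu_n^2/9$, and the conclusion follows from \eqref{eq: window} and \eqref{eq: beta}.

\noindent{\bf Case 2: the iteration.} Write $(x_i,\beta_i)$ for the iterates, $s_{m,i}=g_{k_m}(x_i)$, and $\pi_{l,i}=\prod_{l\leq p<i}(1-t_p)$. We have $s_{m,0}=0$ and
\begin{equation}\label{eq: s}
s_{m,i+1}=(1-t_i)\bigl((1-\lambda_m')s_{m,i}+cw_m\phi_m(\alpha_i)\bigr).
\end{equation}
Comparing with \eqref{eq: mu}, we obtain $0\leq s_{m,i}\leq c\mu_{m,i}\leq1$ and
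\begin{equation}\label{eq: loss}
c\mu_{m,i}-s_{m,i}=\lambda_m'\sum_{l<i}\pi_{l,i}s_{m,l}.
\end{equation}
Put $D_{m,i}=\nu_m\sum_{l<i}\pi_{l,i}s_{m,l}^2$. By \eqref{eq: loss}, $D_{m,i}\leq c\mu_{m,i}$. Solving the recursion for $\beta_i$, we get
\[
\beta_i=\frac1{16}\sum_m\nu_m\sum_{l<i}\pi_{l,i}s_{m,l}^2\bigl((-1)^m-\beta_l\bigr).
\]
As in Case 1, this gives first $|\beta_i|\leq1/2$ for all $i$, and then \eqref{eq: beta} with $\beta_i$, $D_{n,i}$ and $\mu_{m,i}$ in place of $\beta$, $D_n$ and $\mu_m$.

By \eqref{eq: s} and the last assertion of Lemma~\ref{l: mass}, $s_{n,i}\leq d_{n,i}$ for all $i$. So $s_{n,J_n}\leq2^{-n}$ by (c). For large $n$, we can therefore define $i=\tau_n$ as the least integer in $[I_n,J_n]$ such that $s_{n,i}\leq ca/2$. By \eqref{eq: window} and \eqref{eq: loss},
\[
\lambda_n'\sum_{l<i}\pi_{l,i}s_{n,l}\geq\frac{ca}2-c\,2^{2-n}.
\]
The terms with $l<I_n$ contribute at most $2\nu_nI_n=2^{1-n}$ to the left-hand side. For $I_n\leq l<i$ we have $s_{n,l}>ca/2$. Since $\nu_n\geq\lambda_n'/2$, it follows that
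\[
D_{n,i}\geq\frac{ca}4\Bigl(\frac{ca}2-c\,2^{2-n}-2^{1-n}\Bigr).
\]
The right-hand side tends to $c^2a^2/8>0$, and we conclude again by \eqref{eq: window} and \eqref{eq: beta}.
\end{proof}

Since the examples live on subsets of $Z$, they persist in every space that contains $Z$ isometrically. This gives the following corollary, which applies to all infinite-dimensional Hilbert spaces and to $L_p[0,1]$ for $1<p<\infty$.

\begin{corollary}
Let $Y$ be a superreflexive space containing a complemented copy of $\ell_2$. Then $Y$ has an equivalent uniformly rotund Fr\'echet smooth norm with the following property. For every $(t_i)\subset[0,1]$ there are a bounded closed convex set, a nonexpansive self-map of it, and an anchor such that Halpern's iteration, started at the anchor, does not converge weakly to a fixed point. For the same norm, Browder's curve can fail to converge weakly.
\end{corollary}

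\begin{proof}
As $Z$ is isomorphic to $\ell_2$, the space $Y$ is isomorphic to $Z\oplus_2Y_0$ with $Y_0$ superreflexive. We may give $Y_0$ an equivalent norm which is uniformly rotund and Fr\'echet smooth (see \cite[Chapter~IV]{DGZ}). Then $Z\oplus_2Y_0$ has both properties. Apply Theorem~\ref{th: weak} and Proposition~\ref{prop: Halpern} in $Z$.
\end{proof}

We end with two remarks. First, Reich's theorem is often stated for the resolvents of accretive operators. The operator $A=\Id-T$ of Section~\ref{sec: main} is Lipschitz and $m$-accretive on $X$, with $A^{-1}(0)=\{0\}$. Theorem~\ref{th: main} says that $(\Id+rA)^{-1}u$ has no norm cluster point as $r\to\infty$, whenever $u\in B_X$ and $g_0(u)\neq0$. Second, the fixed point sets of $T$ and $V$ are a point and a segment. So our examples do not decide whether nonexpansive retracts in smooth spaces must be sunny nonexpansive retracts; see \cite{KR} for this topic.

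\end{document}
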